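\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Frustrated spin chains]{Singlet Ground States and Ordering of Low Energy Levels\\
for Frustrated Spin-$1/2$ Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study antiferromagnetic spin-$1/2$ chains with frustration, to which the
Marshall-Lieb-Mattis theorem does not apply. We prove that the $J_1$-$J_2$
Heisenberg ring of any even length has a unique ground state, a singlet, for all
$0\le J_2<J_1/2$. The bound is optimal, and the result extends to open chains and to
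site-dependent couplings. We then show that it survives every sufficiently weak
perturbation of finite range that is invariant under $\mathrm{SU}(2)$ and time
reversal. So does any fixed number of levels in the Lieb-Mattis ordering of the
open Heisenberg chain. The allowed strength of the perturbation is independent of
the length, and no spectral gap is assumed. The proofs apply the Perron-Frobenius
theorem in representations of the Temperley-Lieb algebra on walks in a tree, where
we show that positivity of the heat kernel is stable under local perturbations of
either sign.
\end{abstract}

\maketitle

\section{Introduction}

Few properties of a quantum antiferromagnet can be determined for all system sizes
without solving the model. The quantum numbers of the ground state are among them.
Marshall \cite{Marshall} and Lieb and Mattis \cite{LM} showed that the Heisenberg
antiferromagnet on a connected bipartite graph with equal sublattices has a unique
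ground state, that this state is a singlet, and that the lowest energy at total
spin $S$ increases with $S$. These facts underlie much of the later theory,
including the theorem of Lieb, Schultz and Mattis \cite{LSM}.

The proof depends on signs. After a rotation of one sublattice, the off-diagonal
matrix elements of the Hamiltonian in the Ising basis are non-positive. An
antiferromagnetic bond within a sublattice, however weak, destroys this property.
Numerical work nevertheless indicates that the conclusions often persist under
frustration; see \cite{VRI} and the introduction of \cite{Hakobyan}. Ordinary
perturbation theory does not explain this. On a ring of $N$ spins a perturbation of
local strength $\eps$ has norm of order $\eps N$, while the gap of the spin-$1/2$
Heisenberg ring is $O(1/N)$ \cite{LSM}.

The basic example is the spin-$1/2$ chain with couplings $J_1$ between first
neighbors and $J_2$ between second neighbors. In 1969 Majumdar and Ghosh \cite{MG}
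diagonalized short rings, found singlet ground states for even lengths, and
suggested that this holds in general. At $J_2=J_1/2$ there are two exact dimer
ground states. The interval $0<J_2<J_1/2$ contains the transition between the
gapless and the dimerized phase, which is located numerically by comparing
excitations above a singlet ground state \cite{ON}. To our knowledge neither the
spin nor the uniqueness of that ground state has been established for all lengths
at any point of the interval. The lack of a uniqueness theorem is pointed out, for
instance, in \cite[Section 5.1]{NMI}.

In this work we settle the question on the whole interval. We also prove that, for
spin-$1/2$ chains, the answer is stable under arbitrary weak frustration of finite
range, uniformly in the length. For open chains we obtain in the same way the
stability of any fixed number of levels of the Lieb-Mattis ordering.

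Earlier theorems on frustrated models use a reflection. Lieb and Schupp \cite{LS}
obtained singlet ground states for reflection positive systems with no spin on the
mirror, a class that excludes the $J_1$-$J_2$ chain. Hakobyan \cite{Hakobyan} proved
ordering and uniqueness theorems for frustrated ladders that are symmetric under
the exchange of their legs. The work closest to ours is that of Nakamura
\cite{Nakamura}. Adapting the Kennedy-Tasaki transformation \cite{KT}, he removed
the Monte Carlo sign problem of the open chain for $J_2\le J_1/2$. Lemma
\ref{lem:signs} below is his sign computation in different coordinates. Kennedy
\cite{Kennedy} had used the transformation for Perron-Frobenius arguments in
spin-$1$ chains. For ferromagnetic chains, energy levels have been ordered by
Perron-Frobenius arguments in Temperley-Lieb bases \cite{NSS,NNS}.

Our proofs use the path representations of the Temperley-Lieb algebra
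\cite{Pasquier,GHJ} and the equivalence of the Heisenberg chain with the four-state
Potts chain \cite{TL,KNK,ABB}. A suitable path representation contains exactly the
spins above a given value, and so does the work of a sector of fixed magnetization.
On a ring we compare symmetry sectors by using positivity twice, in two mutually
dual Potts bases. The main new estimate shows that, in these bases, the exponential
of the Hamiltonian remains positive when small local terms of the wrong sign are
added. Perturbations of eventually positive semigroups were studied in \cite{DG};
what we need is a threshold that does not depend on the volume.

The results are stated in Section \ref{sec:statement}, and Section \ref{sec:prob}
explains the threshold $J_2=J_1/2$ in terms of a Markov chain. Section
\ref{sec:reps} constructs the representations and computes the matrix elements of
the Hamiltonian. Section \ref{sec:stability} proves the stability of positivity.
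The theorems are deduced in Section \ref{sec:proofs}, which ends with examples
showing that our condition on the couplings is sharp.

\section{Statement of Results}\label{sec:statement}

Let $\bS_i=(S_i^{(1)},S_i^{(2)},S_i^{(3)})$, $1\le i\le N$, be spin-$1/2$ operators
on $(\C^2)^{\otimes N}$. We consider Hamiltonians
\begin{equation}\label{eq:H}
H=\sum_i a_i\,\bS_i\cdot\bS_{i+1}+\sum_i b_i\,\bS_{i-1}\cdot\bS_{i+1}+V
\end{equation}
with real couplings. For the \emph{open chain} the sums run over $1\le i\le N-1$
and $2\le i\le N-1$, and we put $b_1=b_N=0$. For the \emph{ring}, $N\ge4$ is even
and both sums run over $\Z/N\Z$. The translation of the ring by one site is denoted
by $T$. The term $V$ is a perturbation, to be specified below.

Let $E(S)$ be the lowest eigenvalue of $H$ among states of total spin $S$. Throughout,
$S$ ranges over the values with $0\le 2S\le N$ and $2S\equiv N \pmod 2$. We say that
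$H$ is \emph{ordered at level $S$} if exactly one multiplet of spin $S$ has energy
$E(S)$, and
$$
E(S)<E(S')\qquad\text{for all } S'>S .
$$
For $a_i>0$, $b_i\le0$ and $V=0$, the theorem of Lieb and Mattis says that $H$ is
ordered at every level.

\subsection{The ring of four spins}

The smallest ring already shows what to expect. For $N=4$, $a_i=J_1>0$, $b_i=J_2$
and $V=0$,
$$
H=J_1(\bS_1+\bS_3)\cdot(\bS_2+\bS_4)+2J_2(\bS_1\cdot\bS_3+\bS_2\cdot\bS_4).
$$
The two singlets have energies $J_2-2J_1$ and $-3J_2$. The triplets have energies
$J_2-J_1$ and $-J_2$ (twice), and the quintet has energy $J_1+J_2$. The ground state
is therefore unique until the singlets cross at $J_2=J_1/2$. We shall see that the
first crossing is at the same point for every even $N$.

\subsection{Frustration by second neighbors}

\begin{thm}\label{thm:zigzag}
Let $V=0$, and suppose that on every bond
\begin{equation}\label{eq:condition}
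a_i>|b_i|+|b_{i+1}| .
\end{equation}
\begin{enumerate}
\item[(i)] On the ring, $H$ has a unique ground state $\psi$, which is a singlet.
If $H$ commutes with $T$, then $T\psi=(-1)^{N/2}\psi$.
\item[(ii)] On the open chain, $H$ is ordered at every level $S\le1$.
\end{enumerate}
\end{thm}

Thus an open chain of odd length has a single doublet of ground states. An open
chain of even length has a unique ground state, and $E(0)<E(1)<E(S)$ for $S\ge2$.

\begin{cor}
For every even $N\ge4$ and $0\le J_2<J_1/2$, the ground state of the $J_1$-$J_2$
ring is unique, has total spin $0$, and has momentum $N\pi/2$ modulo $2\pi$.
\end{cor}

For alternating bonds $a_i=J_1(1+(-1)^i\delta)$ and $b_i=J_2\ge0$, condition
\eqref{eq:condition} reads $2J_2<J_1(1-|\delta|)$. This is the entire region below
the line of exact dimer ground states found by Shastry and Sutherland \cite{SS}.
For the sawtooth chain, where every second $b_i$ vanishes, the condition is
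$|J_2|<J_1$.

\subsection{Weak frustration of finite range}

We call $V=\sum_iV_i$ a \emph{perturbation of range $r$ and strength $\eps$} if each
$V_i$ acts on at most $r$ consecutive spins starting at $i$, commutes with
$\mathrm{SU}(2)$, is real and symmetric in the Ising basis, and satisfies
$\|V_i\|\le\eps$. For an $\mathrm{SU}(2)$-invariant operator, being real is the same
as being invariant under time reversal. Examples are Heisenberg couplings of either
sign between spins at distance less than $r$, and four-spin ring exchange.

\begin{thm}\label{thm:stable}
Let $0<\gamma\le1$ and $r\ge2$. The following statements hold for all $N$ and all
perturbations $V$ of range $r$ and strength $\eps$.
\begin{enumerate}
\item[(i)] There is $\eps_1=\eps_1(\gamma,r)>0$ such that both conclusions of
Theorem \ref{thm:zigzag} hold if $\eps\le\eps_1$ and
$|b_i|+|b_{i+1}|+\gamma\le a_i\le1$ on every bond.
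\item[(ii)] For every $S_0$ there is $\eps_2=\eps_2(\gamma,r,S_0)>0$ such that the
open chain with $\gamma\le a_i\le1$ and $b_i=0$ is ordered at every level $S\le S_0$
if $\eps\le\eps_2$.
\end{enumerate}
\end{thm}

Our constant $\eps_2$ depends on $S_0$, so we do not obtain the ordering of all
levels with one threshold. We also make no claim for $J_2>J_1/2$, or for site spins
larger than $1/2$.

\section{A Markov Chain on Colorings}\label{sec:prob}

The following description of condition \eqref{eq:condition} is not needed for the
proofs, but it shows what happens at the threshold. Let
$$
e_i=\tfrac12-2\,\bS_i\cdot\bS_{i+1},\qquad
\Pi_i=\tfrac23(e_{i-1}+e_i)-\tfrac13(e_{i-1}e_i+e_ie_{i-1}).
$$
Then $e_i/2$ projects onto the singlet of the spins $i,i+1$, and $\Pi_i$ projects
onto total spin $1/2$ of the spins $i-1,i,i+1$. For $V=0$, up to a constant,
\begin{equation}\label{eq:markov}
-2H=\sum_i3b_i\,\Pi_i+\sum_i(a_i-b_i-b_{i+1})\,e_i .
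\end{equation}

In the Potts representation of Section \ref{sec:potts}, each odd bond $i$ carries
one of four colors. For odd $i$, the operator $e_i/2$ replaces this color by a
uniformly random one. For even $i$, it multiplies by the indicator that the two
adjacent colors agree. The operator $\Pi_i$ updates one color while looking at one
of its neighbors. If the two agree, nothing happens. Otherwise the first is
resampled uniformly from the three colors that differ from the second.

For $b_i\ge0$ the first sum in \eqref{eq:markov} is thus, up to a constant, the
generator of a constrained Markov chain in which the constant colorings are frozen.
Under \eqref{eq:condition} the second sum adds unconstrained updates, which make
the chain irreducible, and a potential. At the Majumdar-Ghosh point the second sum
vanishes and irreducibility is lost.

\section{Representations of the Temperley-Lieb Algebra}\label{sec:reps}

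On the open chain the operators $e_1,\dots,e_{N-1}$ satisfy
\begin{equation}\label{eq:TL}
e_i^2=2e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\end{equation}
We use the standard fact that the algebra defined by these relations acts
faithfully on $(\C^2)^{\otimes N}$, with image the commutant of $\mathrm{SU}(2)$
\cite{TL,GHJ}. It is therefore semisimple, and its simple modules are the spaces
$\V_S=\V_S(N)$ of highest weight vectors of spin $S$.

The operator $1-e_i$ exchanges the spins $i$ and $i+1$. Hence the exchange of the
spins $i-1$ and $i+1$ is
$$
(1-e_{i-1})(1-e_i)(1-e_{i-1})=1-e_{i-1}-e_i+e_{i-1}e_i+e_ie_{i-1}.
$$
For both the chain and the ring we get, up to a constant,
\begin{equation}\label{eq:HTL}
-2H=\sum_i(a_i+b_i+b_{i+1})\,e_i-\sum_ib_i\,(e_{i-1}e_i+e_ie_{i-1})-2\sum_iV_i .
\end{equation}
The $e_i$ are real symmetric matrices. So each $V_i$ is a real linear combination of
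words in $e_i,\dots,e_{i+r-2}$, and we may take the combination to be invariant under
reversal of the words. The number and length of the words, and the ratio of the
coefficients to $\eps$, are bounded in terms of $r$. We fix such expressions and use
\eqref{eq:HTL} to define $H$ in the representations below. In each of them $H$ is a
real symmetric matrix.

\subsection{Path representations}

For $n\ge2$ let $\Gamma_n$ be the tree obtained from the path $0,1,\dots,n$ by
attaching an extra leaf $0'$ to $1$ and an extra leaf $n'$ to $n-1$. It is an affine
Dynkin diagram of type $D$. In particular $\Gamma_2$ is a star with four leaves. Let
$\Delta$ be the adjacency matrix, and let $\mu$ equal $1$ on the leaves and $2$
elsewhere. Then $\Delta\mu=2\mu$.

Let $\Omega(u,v)$ be the set of walks $h=(h_0,\dots,h_N)$ in $\Gamma_n$ with $h_0=u$
and $h_N=v$. Define
\begin{equation}\label{eq:path}
e_i(h',h)=\frac{\sqrt{\mu(h_i)\mu(h'_i)}}{\mu(h_{i-1})}
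\qquad\text{if $h'=h$ off the site $i$ and $h_{i-1}=h_{i+1}$,}
\end{equation}
and let all other entries be zero. These matrices satisfy \eqref{eq:TL}
\cite{Pasquier,GHJ}. Their non-zero entries lie between $1/2$ and $2$. If two walks
in a tree differ exactly at $i$, then $h_{i-1}=h_{i+1}$, so the corresponding entry
of $e_i$ is non-zero.

\begin{lemma}\label{lem:content}
Let $0\le u\le v\le n$ with $u<n$ and $v>0$, and suppose that $v-u=2S$. Then
$\C^{\Omega(u,v)}$ contains $\V_{S'}$ if and only if $S'\ge S$.
\end{lemma}

\begin{proof}
Let $m_{S'}$ be the multiplicity of $\V_{S'}$, and let $d_{S'}(j)=\dim\V_{S'}(j)$.
For $0\le2k\le N$ consider the projection
$$
Q_k=2^{-k}e_1e_3\cdots e_{2k-1}.
$$
Its range in $\V_{S'}(N)$ is a product of $k$ singlets with $\V_{S'}(N-2k)$. By
\eqref{eq:path} its trace on $\C^{\Omega(u,v)}$ is $(\Delta^{N-2k})_{vu}$. Thus
$$
\sum_{S'}m_{S'}\,d_{S'}(N-2k)=(\Delta^{N-2k})_{vu}.
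$$
This system is triangular with unit diagonal. Define polynomials by $U_0=1$, $U_1=x$
and $U_{j+1}=xU_j-U_{j-1}$. The $\mathrm{SU}(2)$ character identity
$x^j=\sum_{S'}d_{S'}(j)U_{2S'}(x)$ shows that the solution is
$m_{S'}=U_{2S'}(\Delta)_{vu}$. It vanishes for $S'<S$, because $u$ and $v$ are at
distance $2S$.

Put $f_0=\delta_0+\delta_{0'}$, $f_n=\delta_n+\delta_{n'}$, and $f_j=\delta_j$ for
$0<j<n$. Extend this to $j\in\Z$ by $f_{-j}=f_j=f_{j+2n}$. Then
$\Delta f_j=f_{j-1}+f_{j+1}$ for all $j$, and consequently
$$
U_{2S'}(\Delta)f_u=f_{u-2S'}+f_{u-2S'+2}+\dots+f_{u+2S'}.
$$
For $S'\ge S$ the sum contains $f_v$, so it is positive at $v$. If $u>0$, its value
at $v$ is $m_{S'}$. If $u=0$, the value is $2m_{S'}$, since the exchange of $0$ and
$0'$ fixes $v$.
\end{proof}

\subsection{Potts representations for the ring}\label{sec:potts}

Write $G=\Z_2\times\Z_2=\{0,1,2,3\}$. Let $\chi(\alpha,\beta)=-1$ if $\alpha,\beta$
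are distinct and non-zero, and $\chi(\alpha,\beta)=1$ otherwise. This is a
non-degenerate bicharacter of $G$. On the ring put $B_i^0=1$ and
$B_i^\alpha=-4S_i^{(\alpha)}S_{i+1}^{(\alpha)}$ for $\alpha=1,2,3$. Then
\begin{equation}\label{eq:B}
B_i^\alpha B_i^\beta=B_i^{\alpha+\beta},\qquad
B_i^\alpha B_{i+1}^\beta=\chi(\alpha,\beta)\,B_{i+1}^\beta B_i^\alpha,
\end{equation}
operators on non-adjacent bonds commute, and $e_i=\frac12\sum_\alpha B_i^\alpha$. Let
$\mathcal B$ be the abstract algebra with these generators and relations. It is
spanned by $4^N$ ordered monomials, and the elements
$$
C_{\rm odd}^\alpha=\prod_{i\ \rm odd}B_i^\alpha,\qquad
C_{\rm even}^\alpha=\prod_{i\ \rm even}B_i^\alpha
$$
are central. We regard \eqref{eq:HTL} as an element of $\mathcal B$.

For $\tau\in G$ define a representation $\pi_\tau$ of $\mathcal B$ on functions of
the colorings $(g_1,g_3,\dots,g_{N-1})\in G^{N/2}$. For odd $i$, $B_i^\alpha$ shifts
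$g_i$ by $\alpha$. For even $i$, it multiplies by
$\chi(\alpha,g_{i-1}+g_{i+1}+\tau_i)$, where $\tau_N=\tau$ and the other $\tau_i$
are zero. In this representation $C^\alpha_{\rm even}=\chi(\alpha,\tau)$, and
$C^\alpha_{\rm odd}$ shifts all colors by $\alpha$. Let $\W_{\sigma,\tau}$ be the
subspace on which $C^\alpha_{\rm odd}=\chi(\alpha,\sigma)$ for all $\alpha$. The next
lemma is a form of the known correspondence between sectors \cite{ABB}.

\begin{lemma}\label{lem:sectors}
The algebra $\mathcal B$ is semisimple, and its simple modules are the sixteen
spaces $\W_{\sigma,\tau}$. As a $\mathcal B$-module,
$(\C^2)^{\otimes N}\cong\bigoplus_{\sigma\in G}\W_{\sigma,\sigma}$.
\end{lemma}

\begin{proof}
The joint eigenspaces of the even $B_i^\alpha$ in $\W_{\sigma,\tau}$ are
one-dimensional, one for each coloring modulo global shifts. The odd $B_i^\alpha$
permute them transitively. So $\W_{\sigma,\tau}$ is simple, of dimension $2^{N-2}$.
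The center distinguishes these modules, and the squares of their dimensions add up
to $4^N\ge\dim\mathcal B$. This proves the first statement.

On the spin space $C_{\rm odd}^\alpha=C_{\rm even}^\alpha$, and this operator is
traceless for $\alpha\neq0$. Each of the four joint eigenspaces therefore has
dimension $2^{N-2}$, and is a copy of the corresponding $\W_{\sigma,\sigma}$.
\end{proof}

\subsection{Matrix elements of the Hamiltonian}

A walk in the star $\Gamma_2$ alternates between the center and the leaves. We
regard the leaves that it visits as colors, so that the path representations of
$\Gamma_2$ and the representations $\pi_\tau$ can be treated together.

\begin{lemma}\label{lem:signs}
Let $V=0$. In $\pi_\tau$, and in every path representation of $\Gamma_2$, an
off-diagonal entry of $-2H$ vanishes unless the two colorings differ at exactly one
site $i$. In that case it is at least $\frac12(a_i-|b_i|-|b_{i+1}|)$.
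\end{lemma}

\begin{proof}
If the site $i$ carries a color, then $e_i$ has the entry $1/2$ between any two
colorings that agree off $i$. Otherwise $e_i$ is diagonal. It equals $2$ when the
colors at $i-1$ and $i+1$ agree (up to the shift $\tau_i$), and $0$ when they do not.
By \eqref{eq:HTL}, only one color can change at a time. If $g'\ne g$ differ only at
$i$, then
$$
-2H(g',g)=\tfrac12\Big(a_i+b_i\big[1-e_{i-1}(g,g)-e_{i-1}(g',g')\big]
+b_{i+1}\big[1-e_{i+1}(g,g)-e_{i+1}(g',g')\big]\Big).
$$
Since $g_i\ne g'_i$, at most one of the two diagonal entries in each square bracket
is non-zero. Each bracket thus equals $\pm1$.
\end{proof}

\section{Stability of Positivity}\label{sec:stability}

This section is needed only for Theorem \ref{thm:stable}. Let $\Gamma$ be a tree with
$p\ge2$ vertices. Let $\Omega\ne\emptyset$ be the set of its walks of length $N$ with
two given endpoints. Fix $r\ge1$, and for $0<x<N$ put $I_x=[x-r,x+r]\cap[0,N]$.

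A \emph{local kernel} at $x$ is a real function $X_x(\xi',\xi)$ of two walks on
$I_x$ that agree at the ends of $I_x$. It defines a matrix on $\Omega$. The
$(h',h)$ entry is $X_x(h'|_{I_x},h|_{I_x})$ if $h$ and $h'$ agree outside the
interior of $I_x$, and is zero otherwise. Values of the kernel on walks that do not
occur in $\Omega$ do not affect this matrix.

\begin{prop}\label{prop:stable}
For $0<c\le1$ there is $\eps_0=\eps_0(\Gamma,r,c)>0$ with the following property.
Let $A=\sum_xA_x$ and $P=\sum_xP_x$ be sums of local kernels. Suppose that
$c\le A_x(\xi',\xi)\le1/c$ when $\xi'=\xi$ off the site $x$, that
$A_x(\xi',\xi)=0$ otherwise, and that $|P_x(\xi',\xi)|\le\eps\le\eps_0$ for all
$\xi,\xi'$. Then every entry of $e^{A+P}$ is strictly positive.
\end{prop}

We expand an entry as an integral over histories and cut the chain into blocks. The
terms that contain $P$ are confined to intervals between cuts at which the history
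is regular. Each such term is then absorbed into the unperturbed weight of the same
interval.

Throughout the section, constants depend only on $\Gamma$, $r$ and $c$, unless a
subscript indicates otherwise. We assume $\eps\le1$.

\subsection{Deforming walks in a tree}

The following folding construction is familiar from the theory of dismantlable
graphs \cite{BW}. A \emph{move} changes a walk into another walk at a single site.

\begin{lemma}\label{lem:fold}
\begin{enumerate}
\item[(a)] Two walks of the same length and with the same endpoints are joined by a
sequence of moves at interior sites, in which each site moves at most $2p$ times.
\item[(b)] There are maps $\rho_0,\dots,\rho_p:\Gamma\to\Gamma$ such that $\rho_p$ is
the identity, $\rho_0$ is constant on each class of the bipartition of $\Gamma$, and
$\rho_q(u)$ is adjacent to $\rho_{q'}(v)$ whenever $u$ is adjacent to $v$ and
$|q-q'|\le1$.
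\end{enumerate}
\end{lemma}

\begin{proof}
Fix a root edge, and define the depth of a vertex as its distance from that edge.
Let $\phi$ send each vertex of positive depth to its parent and exchange the two
ends of the root edge.

For (a), choose the root edge to contain the initial vertex. Suppose that the depth
along a walk $h$ first decreases between $y$ and $y+1$. Then $y\ge1$ and
$h_{y-1}=h_{y+1}=\phi(h_y)$, so we may replace $h_y$ by $\phi^2(h_y)$, which has
smaller depth. After at most $p$ such moves at each site the depth is
non-decreasing. There is only one walk of this kind with the given length and
endpoints: it oscillates on the root edge and then follows the geodesic to the
final vertex.

For (b), let $\rho_q(u)$ be the first of $u,\phi^2(u),\phi^4(u),\dots$ whose depth
is at most $q$. The claims about $\rho_0$ and $\rho_p$ are clear. For adjacent $u,v$
we may assume $v=\phi(u)$. Let $i_q=\max\{\operatorname{depth}(u)-q,0\}$. Then
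$\rho_q(u)=\phi^i(u)$ and $\rho_{q'}(v)=\phi^{i'}(u)$, where $i\in\{i_q,i_q+1\}$ is
even and $i'\in\{i_{q'},i_{q'}+1\}$ is odd. As $|i_q-i_{q'}|\le1$, we have
$|i-i'|=1$.
\end{proof}

\subsection{Histories and cuts}

Let $L=2(p+2r+1)$. For $N<L$, Lemma \ref{lem:fold}(a) bounds the entries of $e^A$
from below, and the proposition follows by continuity. So let $N\ge L$. Fix
$h,h'\in\Omega$ and put $Z=e^{A+P}(h',h)$.

An \emph{event} is a quadruple $(t,x,\xi,\xi')$, where $0<t<1$ and $(\xi',\xi)$ is
an argument of a local kernel at $x$. Its weight is $(A_x+P_x)(\xi',\xi)\,dt$. It is
\emph{basic} if $\xi'=\xi$ off $x$. A \emph{history} is a finite set of events at
distinct times, and its weight is the product of theirs. A history is
\emph{consistent at the site $y$} if the events with $y\in I_x$, taken in order of
time, carry the value at $y$ from $h_y$ to $h'_y$, each of them finding the value
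$\xi_y$ and leaving the value $\xi'_y$. The exponential series says that $Z$ is the
total weight of the histories that are consistent at every site.

Choose cuts $0=y_0<y_1<\dots<y_m=N$ with $L\le y_{j+1}-y_j\le2L$. For $0<j<m$, let
$\eta_j$ be the part of the history with $|x-y_j|\le r$, and let $\nu_j$ be the
signed measure on such histories given by their weights. Put
$\eta_0=\eta_m=\emptyset$. The remaining events with $y_j<x<y_{j+1}$ form block $j$.
Let $K_j(\eta_j,\eta_{j+1})$ be the total weight of those histories of block $j$
which, together with $\eta_j$ and $\eta_{j+1}$, are consistent on $[y_j,y_{j+1}]$.
Then
\begin{equation}\label{eq:Z}
Z=\int\prod_{0\le j<m}K_j(\eta_j,\eta_{j+1})\prod_{0<j<m}\nu_j(d\eta_j).
\end{equation}
A superscript $0$ indicates that $P$ is set to zero. Thus $K_j^0\ge0$, and $\nu_j^0$
is a positive measure on histories of basic events. Only boundedly many triples
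$(x,\xi,\xi')$ belong to a cut or a block. Summing the exponential series, we find a
constant $M\ge1$ such that
\begin{equation}\label{eq:M}
\|\nu_j\|,\ \|\nu^0_j\|,\ |K_j|,\ K^0_j\le M,\qquad
\|\nu_j-\nu_j^0\|,\ |K_j-K_j^0|\le M\eps ,
\end{equation}
where $\|\cdot\|$ is the total variation norm.

Let $0<j<m$, and let $\eta_j$ consist of basic events. We call it \emph{feasible} if
neither $K^0_{j-1}(\cdot,\eta_j)$ nor $K_j^0(\eta_j,\cdot)$ vanishes identically.
This depends on the times of its events only through their order. For an integer
$k\ge2$, we call $\eta_j$ \emph{$k$-sparse} if its times, together with $0$ and $1$,
are at mutual distance at least $1/k$. It is \emph{$k$-good} if it is feasible and
$k$-sparse. The empty histories $\eta_0$ and $\eta_m$ count as $k$-good.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(a)] After increasing $M$, the histories that are not $k$-sparse have
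$\nu_j^0$-measure at most $M/k$.
\item[(b)] There are constants $k_0\ge2$ and $c_0\in(0,1]$ such that the $k_0$-good
histories have $\nu^0_j$-measure at least $c_0$.
\item[(c)] For every $k$ there is $\kappa_k\in(0,1]$ such that
$K_j^0(\eta_j,\eta_{j+1})\ge\kappa_k$ whenever $\eta_j$ and $\eta_{j+1}$ are
$k$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The histories with $n$ events have measure at most $C^n/n!$ for a constant $C$.
Their times are uniformly distributed, so the fraction that is not $k$-sparse is at
most $(n+2)^2/k$. Now sum over $n$.

(b) Lemma \ref{lem:fold}(a) gives a consistent history of basic events, of which
$n\le n_0=2p(2r+1)$ belong to the cut $j$. These $n$ events are feasible for all
choices of their times in the same order. With $k_0=2(n_0+1)$, the $k_0$-sparse
choices have weight at least $(c/2)^n/n!$.

(c) Choose $z\in[y_j,y_{j+1}]$ at distance at least $p+2r+1$ from both ends. For a
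walk $w$ on a subinterval define
$$
(\rho w)_y=\rho_{\min\{|y-z|,\,p\}}(w_y).
$$
By Lemma \ref{lem:fold}(b), $\rho w$ is a walk. It agrees with $w$ where
$|y-z|\ge p$, and in particular at all sites involved in $\eta_j$ or $\eta_{j+1}$.

Since $\eta_j$ is feasible, there is a history of basic events in block $j$ that is
consistent with $\eta_j$ and with some history at the next cut. On $[y_j,z]$ it
describes a walk $w(t)$ that passes from $h$ to $h'$ by moves. For $j=0$ we obtain
such a $w(t)$ from Lemma \ref{lem:fold}(a) instead. The folded walk $\rho w(t)$
passes from $\rho h$ to $\rho h'$ by moves, and is still consistent with $\eta_j$.
Its value at $z$ is constant, because a move preserves the bipartition class at each
site. In each gap between consecutive times of $\eta_j$, counting $0$ and $1$ as
such times, erase the loops in the sequence of folded walks. At most $p^{2L}$ moves
remain in each gap.

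Do the same on $[z,y_{j+1}]$, using $\eta_{j+1}$. Both halves take the constant value
$\rho_0(h_z)$ at $z$. Every interleaving of their moves therefore gives a walk on the
whole block, passing from $\rho h$ to $\rho h'$. By Lemma \ref{lem:fold}(a) on
$[z-p,z+p]$, we can pass from $h$ to $\rho h$ beforehand, and from $\rho h'$ to $h'$
afterwards, with at most $4p^2$ moves each.

Place the first of these two groups of moves in the time interval $(0,1/(2k))$ and
the second in $(1-1/(2k),1)$. Place every other move that is not an event of
$\eta_j$ or $\eta_{j+1}$ in its own gap, outside these two intervals. Each group then
has an interval of length at least $1/(2k)$, in which its times are free apart from
their order. Record each move as the basic event at its site, with $\xi$ and $\xi'$
read off from the current walk. The resulting histories all contribute to
$K_j^0(\eta_j,\eta_{j+1})$. The number of their events is bounded in terms of $k$,
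and each event has weight at least $c\,dt$. This gives the lower bound.
\end{proof}

\subsection{Absorbing the perturbation}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $k\ge k_0$ be an integer to be chosen, and write good for $k$-good. Let $\nu_s^g$
be the restriction of $\nu_s^0$ to good histories, and let $\nu^b_s=\nu_s-\nu_s^g$.
For $0\le i<j\le m$ and good $\eta_i,\eta_j$ define
$$
W_{ij}=\int\prod_{i\le s<j}K_s\prod_{i<s<j}\nu_s^b(d\eta_s),\qquad
Z^0_{ij}=\int\prod_{i\le s<j}K^0_s\prod_{i<s<j}\nu_s^0(d\eta_s),
$$
and $R_{ij}=W_{ij}-W_{ij}^0$. These are functions of $\eta_i$ and $\eta_j$. Write
$l=j-i$. We first show that, for suitable $k$ and $\eps_0$,
\begin{equation}\label{eq:activity}
|R_{ij}|\le8^{-l}Z_{ij}^0 .
\end{equation}

Restrict the interior cuts in $Z^0_{ij}$ to $k_0$-good histories. With
$\lambda=c_0\kappa_{k_0}$, Lemma \ref{lem:good} gives
\begin{equation}\label{eq:lower}
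Z_{ij}^0\ge\kappa_k^2\,\lambda^{l}.
\end{equation}
The constant $\kappa_k$ enters only through the first and the last block, and
$\lambda$ does not depend on $k$.

For an upper bound, split $\nu_s^b$ into three parts: $\nu_s-\nu_s^0$, the
restriction of $\nu^0_s$ to histories that are not $k$-sparse, and its restriction
to those that are $k$-sparse but not feasible. The first two have norms at most
$M\eps$ and $M/k$. If $\eta_s$ is not feasible, one of the two adjacent factors $K^0$
vanishes, and the corresponding $|K|$ is at most $M\eps$ by \eqref{eq:M}. Each block
is adjacent to two cuts, so we gain a factor $\sqrt\eps$ for each infeasible cut.
Hence
$$
|W_{ij}|,\ W^0_{ij}\le M^l\theta^{\,l-1},\qquad\theta=M/k+2M\sqrt\eps .
$$
Fix $k$ so large, and take $\eps_0$ so small, that $M\theta\le\lambda/16$. Then
$|R_{ij}|\le2M(\lambda/16)^{l-1}$. Together with \eqref{eq:lower} this proves
\eqref{eq:activity} for all $l\ge l_0$, where $l_0$ is a constant. On the other hand,
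replacing the $2l-1$ factors of $W_{ij}$ by those of $W^0_{ij}$ one at a time gives
$|R_{ij}|\le2l(2M)^{2l}\eps$. After decreasing $\eps_0$, this proves
\eqref{eq:activity} for $l<l_0$.

Now insert $\nu_s=\nu^g_s+\nu_s^b$ in \eqref{eq:Z} and expand. Each term is the
integral, over the cuts that carry $\nu^g$, of a product of factors $W_{ij}$ between
consecutive such cuts, including $0$ and $m$. Insert $W_{ij}=W^0_{ij}+R_{ij}$ and
expand again. Collect the terms according to the family $\mathcal F$ of intervals
$[i,j]$ that carry $R_{ij}$. These intervals have disjoint interiors. For fixed
$\mathcal F$, the sum over the other choices restores $\nu_s^0$ at every cut, and
$K_s^0$ in every block, outside the intervals of $\mathcal F$.

Put $\zeta_{ij}=R_{ij}/Z^0_{ij}$ if $\eta_i$ and $\eta_j$ are good, and
$\zeta_{ij}=0$ otherwise. Writing $R_{ij}=\zeta_{ij}Z_{ij}^0$ restores the
unperturbed weights inside the intervals as well. We arrive at
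$$
Z=\int\Xi_m\prod_{0\le s<m}K^0_s\prod_{0<s<m}\nu_s^0(d\eta_s),\qquad
\Xi_j=\sum_{\mathcal F}\ \prod_{[i,i']\in\mathcal F}\zeta_{ii'},
$$
where the sum defining $\Xi_j$ runs over families of subintervals of $[0,j]$ with
disjoint interiors.

It remains to apply the usual induction for a polymer partition function. We have
$\Xi_0=1$ and $\Xi_j=\Xi_{j-1}+\sum_{i<j}\Xi_i\zeta_{ij}$. If
$\Xi_s\ge\Xi_{s-1}/2$ for $0<s<j$, then \eqref{eq:activity} yields
$$
\Xi_j\ge\Xi_{j-1}\Big(1-\sum_{l\ge1}2^{l-1}8^{-l}\Big)=\tfrac56\,\Xi_{j-1}.
$$
Thus $\Xi_m\ge2^{-m}$ for all histories, and $Z\ge2^{-m}Z^0_{0m}>0$.
\end{proof}

\section{Ordering and Uniqueness in the Path and Potts Bases}\label{sec:proofs}

\subsection{Positive ground states}

We use the Perron-Frobenius theorem in the following form. If $H$ is a real
symmetric matrix and $e^{-2H}$ has strictly positive entries, then the lowest
eigenvalue of $H$ is simple and has a strictly positive eigenvector.

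\begin{prop}\label{prop:positive}
Under the hypotheses of Theorem \ref{thm:zigzag}, or those of Theorem
\ref{thm:stable}(i) with a suitable $\eps_1$, the matrix $e^{-2H}$ has strictly
positive entries in each $\pi_\tau$ for the ring, and in each path representation of
$\Gamma_2$ for the open chain. Under the hypotheses of Theorem \ref{thm:stable}(ii)
with a suitable $\eps_2$, the same holds in each path representation of $\Gamma_n$
with $n\le2S_0+2$.
\end{prop}

\begin{proof}
In the setting of Theorem \ref{thm:zigzag}, Lemma \ref{lem:signs} shows that the
off-diagonal entries of $-2H$ are non-negative, and positive for every change of one
color. Such changes connect all colorings, so $e^{-2H}$ is strictly positive.

In the other cases we write $-2H=A+P$ up to a constant, with $P=-2V$, and apply
Proposition \ref{prop:stable}. In a path representation, a word in
$e_x,\dots,e_{x+r-2}$ is given by a local kernel at $x$. So $P$ is a sum of local
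kernels whose entries are bounded by $\eps$ times a constant depending on $r$.

For Theorem \ref{thm:stable}(ii), take $A_x=1+a_xe_x$. By \eqref{eq:path}, its
entries between walks that agree off $x$ lie in $[\gamma/2,3]$, and its other entries
vanish. Only finitely many trees occur, so one $\eps_2$ serves for all of them.

For the open chain in Theorem \ref{thm:stable}(i), assign the term $e_x$ of
\eqref{eq:HTL} to the site $x$. Assign the term $e_{i-1}e_i+e_ie_{i-1}$ to that one
of the sites $i-1,i$ which carries a color. Let $A_x$ be the sum of the terms
assigned to $x$, plus a sufficiently large absolute constant. By Lemma
\ref{lem:signs} it satisfies the hypothesis of Proposition \ref{prop:stable}, with
$c$ depending only on $\gamma$.

For the ring, list the colors in the order $g_1,g_{N-1},g_3,g_{N-3},\dots$. Read the
list as the leaves visited by a walk of length $N$ in $\Gamma_2$ that starts and ends
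at the center. Colors that are adjacent on the ring are at most two places apart in
the list. Every term of \eqref{eq:HTL} in $\pi_\tau$ is therefore a local kernel, with
range bounded in terms of $r$. Assign each term that does not involve $V$ and changes
a color to the site of that color. Assign every other term to the site of one of the
colors on which it depends. Each site receives boundedly many terms, and we conclude
as for the open chain.
\end{proof}

\subsection{Comparing energy levels on the open chain}

We prove Theorem \ref{thm:zigzag}(ii), the corresponding part of Theorem
\ref{thm:stable}(i), and Theorem \ref{thm:stable}(ii). For the first two, take
$\Gamma_2$ with
$$
(u,v)=(1,1),\ (1,2),\ (0,2)\qquad\text{for}\qquad S=0,\ \tfrac12,\ 1,
$$
respectively. For the third, take $\Gamma_{2S+2}$ with $(u,v)=(1,2S+1)$.

By Lemma \ref{lem:content}, $\C^{\Omega(u,v)}$ is a direct sum of modules $\V_{S'}$
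with $S'\ge S$, and each of these occurs. By Proposition \ref{prop:positive}, the
lowest eigenvalue of $H$ on this space is simple and has a strictly positive
eigenvector $\varphi$. Since the eigenvalue is simple, $\varphi$ lies in one summand.

Let $2k=N-2S$. The projection $Q_k$ from the proof of Lemma \ref{lem:content}
vanishes on $\V_{S'}$ for $S'>S$, but not on $\V_S$. In the path basis it is thus a
non-zero matrix with non-negative entries, and so $Q_k\varphi\ne0$. The summand that
contains $\varphi$ must be $\V_S$. Simplicity of the eigenvalue now says that $E(S)$
is simple on $\V_S$ and lies strictly below the spectrum on every $\V_{S'}$ with
$S'>S$. That is, $H$ is ordered at level $S$. \qed

\subsection{Comparing sectors on the ring}

We prove Theorem \ref{thm:zigzag}(i) and the remaining part of Theorem
\ref{thm:stable}(i). Let $E_{\sigma,\tau}$ be the lowest eigenvalue of $H$ on
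$\W_{\sigma,\tau}$. By Proposition \ref{prop:positive}, the ground state of $H$ in
$\pi_\tau$ is unique and strictly positive. The global shifts of the colors are
permutations that commute with $H$, so they fix this state. Hence $E_{0,\tau}$ is a
simple eigenvalue on $\W_{0,\tau}$, and
\begin{equation}\label{eq:first}
E_{\sigma,\tau}>E_{0,\tau}\qquad\text{for }\sigma\ne0 .
\end{equation}

The automorphism $B_i^\alpha\mapsto B_{i+1}^\alpha$ of $\mathcal B$ exchanges
$C^\alpha_{\rm odd}$ and $C^\alpha_{\rm even}$. By Lemma \ref{lem:sectors} it
exchanges $\W_{\sigma,\tau}$ and $\W_{\tau,\sigma}$. It carries $H$ to a Hamiltonian
that satisfies the same hypotheses. Inequality \eqref{eq:first} for that Hamiltonian
reads
\begin{equation}\label{eq:second}
E_{\sigma,\tau}>E_{\sigma,0}\qquad\text{for }\tau\ne0 .
\end{equation}
Combining \eqref{eq:first} and \eqref{eq:second}, we obtain
$$
E_{\sigma,\sigma}>E_{0,\sigma}>E_{0,0}\qquad\text{for }\sigma\ne0 .
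$$
The sector in the middle does not occur in the spin system. By Lemma
\ref{lem:sectors}, the ground state $\psi$ of the ring is unique and lies in
$\W_{0,0}$. It spans a one-dimensional representation of $\mathrm{SU}(2)$, so it is a
singlet.

To find its momentum, let $Q_{\rm odd}$ and $Q_{\rm even}$ be the products of the
$e_i/2$ over odd and over even $i$. In $\pi_0$, the matrix $Q_{\rm odd}$ has strictly
positive entries, and $Q_{\rm even}$ multiplies by the indicator of the constant
colorings. A ground state expectation is a trace against a spectral projection of
$H$, so it is the same in both realizations of $\W_{0,0}$. Therefore
$\langle\psi,Q_{\rm odd}Q_{\rm even}\psi\rangle>0$.

On the spin space, $Q_{\rm odd}$ projects onto the product $D$ of normalized singlets
on the odd bonds, and $Q_{\rm even}$ projects onto $TD$. Only the two N\'eel
configurations occur in both $D$ and $TD$, which gives
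$\langle D,TD\rangle=2(-1/2)^{N/2}$. If $H$ commutes with $T$, then
$T\psi=\omega\psi$ with $|\omega|=1$, and
$$
0<\langle\psi,D\rangle\langle D,TD\rangle\langle TD,\psi\rangle
=2(-1/2)^{N/2}\,\overline\omega\,|\langle\psi,D\rangle|^2 .
$$
Thus $\omega=(-1)^{N/2}$. \qed

\subsection{On the sharpness of the condition on the couplings}

\begin{prop}
If equality is allowed in \eqref{eq:condition}, uniqueness can fail on rings of
every even length. If the inequality is reversed on a single bond, by an arbitrarily
small amount, an open chain of even length can have a triplet ground state.
\end{prop}

\begin{proof}
The first statement is the construction of Majumdar and Ghosh. If $b_i\ge0$ and
$a_i=b_i+b_{i+1}$ for all $i$, then \eqref{eq:markov} reduces to
$-2H=\sum_i3b_i\Pi_i$. In each of $D$ and $TD$, any three consecutive spins contain a
singlet pair. So both vectors lie in the range of every $\Pi_i$ and are ground
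states. They are linearly independent for $N\ge4$.

For the second, take $N=6$, $a_1=a_5=1$, $a_2=a_4=\Lambda$ and $b_2=b_5=0$. Fix
positive $a_3,b_3,b_4$ with $a_3<b_3+b_4$. For large $\Lambda$, condition
\eqref{eq:condition} holds on all bonds but the third. To leading order, the four
lowest states have singlets on the bonds $2$ and $4$, while the spins $1$ and $6$ are
free. By symmetry, degenerate perturbation theory gives a constant plus
$J\,\bS_1\cdot\bS_6$.

The first contribution to $J$ is of third order, with one factor from each of the
three links between the spin $1$, the two pairs, and the spin $6$. The total spin of
a pair annihilates its singlet, so only $\boldsymbol d=(\bS_2-\bS_3)/2$ and
$\boldsymbol d'=(\bS_4-\bS_5)/2$ contribute. The three factors are
$$
\bS_1\cdot\boldsymbol d,\qquad-(a_3-b_3-b_4)\,\boldsymbol d\cdot\boldsymbol d',
\qquad-\boldsymbol d'\cdot\bS_6 .
$$
In the singlet, $d^{(\alpha)}d^{(\beta)}$ has expectation $\delta_{\alpha\beta}/4$.
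The inverse energy denominators of the six orderings add up to $4/\Lambda^2$. Hence
$$
E(1)-E(0)=J=\frac{a_3-b_3-b_4}{4\Lambda^2}+O(\Lambda^{-3}),
$$
which is negative for large $\Lambda$.
\end{proof}

\end{document}
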